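\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[General polynomial maps]{Kawaguchi-Silverman and dynamical Mordell-Lang conjectures for general polynomial maps of distinct degrees}
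\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a general polynomial endomorphism of $\A^N$ whose coordinates have pairwise distinct degrees greater than $1$.
We prove that every infinite orbit of $f$ meets every proper subvariety in a finite set and, over $\overline{\Q}$, that every non-preperiodic point has positive canonical height.
Hence the Kawaguchi-Silverman conjecture and the dynamical Mordell-Lang conjecture hold, in every dimension, for a Zariski dense open set of such maps.
These maps are ramified, have large topological degree and do not extend to endomorphisms of $\PP^N$.
The results remain true when the characteristic is larger than the degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

The ground field $\kk$ is algebraically closed.
We call it \textit{global} if it is $\overline{\Q}$ or $\overline{\mathbb{F}_p(t)}$, and in that case $h$ denotes the Weil height on $\A^N(\kk)$.

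Let $f\colon\A^N\to\A^N$ be a dominant polynomial map.
The growth of its iterates is measured by the \textit{first dynamical degree}
$$\delta_f\coloneqq\lim_{n\to\infty}(\deg f^n)^{1/n}.$$
When $\kk$ is global, the growth of the orbit $O_f(x)=\{f^n(x)\mid n\ge0\}$ is measured by the \textit{arithmetic degree}
$$\alpha_f(x)\coloneqq\lim_{n\to\infty}\max\{1,h(f^n(x))\}^{1/n},$$
provided that this limit exists.
Both notions extend to dominant rational self-maps of projective varieties (see \cite{KS16}).

\subsection{Two conjectures on orbits}
We are concerned with the following conjectures, which are due to Kawaguchi and Silverman \cite{Sil14,KS16} and to Ghioca and Tucker \cite{GT09}.

\begin{conjecture}[Kawaguchi-Silverman Conjecture = KSC]\label{conj-ksc}
Let $f$ be a dominant rational self-map of a smooth projective variety over $\overline{\Q}$.
If the orbit of $x$ is well defined and Zariski dense, then $\alpha_f(x)$ exists and equals $\delta_f$.
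\end{conjecture}

\begin{conjecture}[Dynamical Mordell-Lang Conjecture = DML]\label{conj-dml}
Let $f$ be an endomorphism of a quasi-projective variety in characteristic zero.
For every point $x$ and every closed subset $V$, the set $\{n\mid f^n(x)\in V\}$ is the union of a finite set and finitely many arithmetic progressions.
\end{conjecture}

\begin{remark}\label{rmk-known}
The known cases closest to this paper are the following.
Here $\lambda_i$ denotes the $i$-th dynamical degree, so that $\lambda_1=\delta_f$.
\begin{itemize}
\item[(i)] KSC holds for polarized endomorphisms, by the theory of canonical heights \cite{CS93}.
Meng and Zhong \cite{MZ24} proved it for all surjective endomorphisms of $\Q$-factorial klt projective varieties which admit an int-amplified endomorphism.
\item[(ii)] KSC holds for monomial maps \cite{Sil14} and for regular affine automorphisms \cite{KS14}.
Plane polynomial maps of small topological degree are studied in \cite{JW12}.
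\item[(iii)] If an orbit meets every proper closed subset in a finite set, then its arithmetic degree is one of the ratios $\lambda_i/\lambda_{i-1}$ (see \cite{Mat25}; cf.~\cite{SXY25}).
This gives KSC for such orbits when $\lambda_1>\lambda_2$.
\item[(iv)] DML holds for \'etale endomorphisms \cite{BGT10} and for polynomial endomorphisms of $\A^2_{\overline{\Q}}$ \cite{Xie17}.
In higher dimension, Yang and Zheng \cite{YZ26} proved it for curves $V$ and a class of polynomial maps which extend to $\PP^N$.
\item[(v)] DML holds for generic endomorphisms of $\PP^N$, by Fakhruddin \cite{Fak14}.
Genericity is here a transcendence condition, so it excludes maps defined over $\overline{\Q}$.
\end{itemize}
See \cite{Mat23} and \cite{BGT16} for surveys of the two conjectures.
\end{remark}

An endomorphism of a projective variety is int-amplified exactly when it has \textit{large topological degree}, i.e., its last dynamical degree exceeds all the others (cf.~\cite[Section 1.2]{MZ24}).
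The latter condition makes sense for rational maps.
After \cite{MZ24}, it is natural to ask for KSC for maps of large topological degree which have points of indeterminacy.

\vskip 2mm
\noindent\textbf{Difficulty.}
For such a map, the equivariant minimal model program is not available.
The local canonical heights may vanish on unbounded sets, so the Northcott property does not control the points of canonical height zero.
Moreover, all the ratios in Remark \ref{rmk-known} (iii) exceed $1$, and each of them is a candidate for $\alpha_f(x)$.
As for DML, the $p$-adic method requires a prime modulo which the orbit eventually avoids the ramification locus, and no general way of finding one is known.

\subsection{Main result}
Fix $N\ge2$ and pairwise distinct integers $d_i\ge2$.
After permuting the coordinates, we may arrange that
$$d_1>d_2>\cdots>d_N\ge2.$$
\textbf{From now on, the characteristic is zero or greater than $d_1$.}
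Let $\mathcal{P}$ be the vector space of polynomial maps $f=(P_1,\dots,P_N)$ of $\A^N$ with $\deg P_i\le d_i$.

\begin{maintheorem}
There is a dense Zariski open subset $\mathcal{U}\subseteq\mathcal{P}$ such that every $f\in\mathcal{U}(\kk)$ has $\delta_f=d_1$ and satisfies the following.
\begin{enumerate}
\item If $x\in\A^N(\kk)$ is not preperiodic, then $O_f(x)$ meets every proper closed subset of $\A^N$ in a finite set.
\item Suppose that $\kk$ is global. Then the canonical height
$$\hat h_f(x)\coloneqq\lim_{n\to\infty}h(f^n(x))/\delta_f^n$$
exists for every $x\in\A^N(\kk)$, and it is positive unless $x$ is preperiodic.
The preperiodic points have bounded height.
\end{enumerate}
In particular, KSC and DML hold for $f$.
\end{maintheorem}

The maps in $\mathcal{U}$ have large topological degree (Remark \ref{rmk-ltd}).
Over $\overline{\Q}$, the theorem also shows that Zariski dense orbits exist, and that only finitely many points of bounded degree have $\alpha_f(x)<\delta_f$.
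The latter is a strong form of the non-density of points of small arithmetic degree studied in \cite{MMSZ23}.

Our theorem complements \cite{MZ24} and does not contain it.
We do not settle KSC for arbitrary endomorphisms of projective varieties, and our method needs the degrees to be distinct (see however Remark \ref{rmk-top}).

\subsection{Strategy: escape rate and dimension}
Most of the proof takes place on an explicit open set which involves only the leading terms of $f$.
Let $F_i$ be the homogeneous part of degree $d_i$ of $P_i$.
In the hyperplane at infinity $\PP^{N-1}$, set
$$I_j\coloneqq\{F_1=\cdots=F_j=0\},\qquad X_j\coloneqq I_{j-1}\cap\{z_{j+1}=\cdots=z_N=0\},$$
where $I_0=\PP^{N-1}$.
Let $\Delta_i\coloneqq\det(\partial F_a/\partial z_b)_{1\le a,b\le i}$, with $\Delta_0=1$.
Let $\Delta_i'$ be the determinant obtained from $\Delta_i$ by replacing the last column with $(F_1,\dots,F_i)$.

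\begin{definition}\label{def-nondeg}
A map $f\in\mathcal{P}$ is \textit{non-degenerate} if $\Delta_i\Delta_i'$ has no zero on $X_j$ whenever $1\le j\le i\le N$.
\end{definition}

This is a dense open condition (Lemma \ref{lem-open}), and the lower order terms of $f$ are arbitrary.
Our key result says that the growth of the height determines the dimension of the closure of \textit{every} infinite part of an orbit.

\begin{theorem}[Dimension formula]\label{thm-dim}
Let $\kk$ be global, $f$ non-degenerate, and $x\in\A^N(\kk)$ non-preperiodic.
Then there is $j\in\{1,\dots,N\}$ such that:
\begin{enumerate}
\item $h(f^n(x))/d_j^n$ converges to a positive number, and
\item the Zariski closure of any infinite subset of $O_f(x)$ has dimension $N-j+1$.
\end{enumerate}
\end{theorem}

The case $j>1$ does occur.
For example, $(z_1^3-z_1z_2^2,\ z_1^2+z_1z_2+z_2^2)$ is non-degenerate, and it acts with degree $2$ on the line $z_1=0$.

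The proof has three steps.
First, an orbit which escapes at the rate $d_j$ at some place follows, to infinite order, a family of formal subvarieties of dimension $N-j+1$ through the finite set $X_j$ (Proposition \ref{prop-follow}).
Second, a zero estimate shows that after enough pullbacks, any nonzero function on these formal subvarieties vanishes only at infinity (Proposition \ref{prop-drop}).
This bounds the dimension from below.
Third, an auxiliary polynomial and the product formula bound the dimension from above (Proposition \ref{prop-dim}).

The same proof works over function fields, and it leads to the following.

\begin{theorem}\label{thm-dml}
The conclusion of DML holds for every non-degenerate map over $\kk$.
\end{theorem}

To reach the Main Theorem, it remains to exclude periodic subvarieties.

\begin{theorem}[Periodic subvarieties]\label{thm-per}
There is a dense Zariski open subset $\mathcal{U}\subseteq\mathcal{P}$ consisting of non-degenerate maps whose only irreducible periodic subvarieties are points and $\A^N$.
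\end{theorem}

\begin{remark}\label{rmk-credit}
We indicate the origin of the ingredients.
\begin{itemize}
\item[(i)] The sets $I_j$ and $X_j$ were introduced by Dinh and Sibony \cite{DS04}, and a non-degenerate map is regular in their sense.
Over $\mathbb{C}$, the description of escape rates in Lemma \ref{lem-escape} is due to them (see \cite[Th\'eor\`eme 2.1 and Lemme 2.2]{DS04}).
We include a proof since we need it over all valued fields.
\item[(ii)] In dimension two, Dinh, Dujardin and Sibony \cite{DDS05} coded slowly escaping orbits by their itineraries among the points of indeterminacy.
Our formal leaves are modeled on this coding.
\item[(iii)] For $N=2$ and $j=1$, Proposition \ref{prop-drop} expresses that the eigenvaluation of Favre and Jonsson \cite{FJ11} is infinitely singular.
Such valuations play a central role in \cite{Xie17}.
Lemma \ref{lem-zero} serves as a substitute for this theory in higher dimension.
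\item[(iv)] The auxiliary polynomial in Proposition \ref{prop-dim} comes from Runge's classical method.
Local heights at infinity are also applied to DML in \cite{Xie17,YZ26}.
\item[(v)] Main Theorem (1) and Theorem \ref{thm-per} have the same form as the results of \cite{Fak14}.
Ours hold on a Zariski open set, and therefore apply over number fields.
\end{itemize}
\end{remark}

\section{Preliminary}\label{sec-pre}

\subsection{Non-degenerate maps}

\begin{lemma}\label{lem-open}
The non-degenerate maps form a dense Zariski open subset of $\mathcal{P}$, defined over the prime field.
\end{lemma}

\begin{proof}
Fix $j$.
The pairs $(f,o)$ with $o\in X_j$ form a vector bundle over $\PP^{j-1}$ whose total space has dimension $\dim\mathcal{P}$.
Consider its closed subset where $\prod_{i\ge j}\Delta_i\Delta_i'$ vanishes at $o$.
The image of this subset in $\mathcal{P}$ is closed, and it has smaller dimension as soon as one pair lies outside the subset.

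Let $o$ be the $j$-th coordinate point, and take
$$F_i=z_j^{d_i-1}z_i\quad(i\le j),\qquad F_i=z_j^{d_i-1}(z_j+z_i)\quad(i>j).$$
At $o$, we have $\Delta_i=d_j$ for $i\ge j$, $\Delta_j'=1$, and $\Delta_i'=d_j-d_i$ for $i>j$.
These are nonzero by our assumption on the characteristic.
\end{proof}

\begin{lemma}\label{lem-basic}
Let $f$ be non-degenerate.
\begin{enumerate}
\item None of $F_j$, $\Delta_{j-1}$ and $z_j$ has a zero on $X_j$. In particular, $X_j$ is finite.
\item The map $f$ is finite of degree $d_1\cdots d_N$, and $\delta_f=d_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $X_j$ we have $\Delta_j'=\Delta_{j-1}F_j$, which settles $F_j$ and $\Delta_{j-1}$.
The assertion on $z_1$ is clear.
For $j>1$, a zero of $z_j$ on $X_j$ would be a zero of $F_{j-1}$ on $X_{j-1}$.
So $X_j$ is projective and affine, hence finite.

By the case $j=N$, the forms $F_1,\dots,F_N$ have no common zero in $\PP^{N-1}$.
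Thus $f$ is finite of degree $d_1\cdots d_N$.
Since $F_1(1,0,\dots,0)\ne0$, induction shows that the first coordinate of $f^n(t,0,\dots,0)$ has degree $d_1^n$ in $t$, while the others have smaller degree.
Hence $\deg f^n=d_1^n$.
\end{proof}

\begin{remark}\label{rmk-ltd}
A general affine subspace of codimension $i$ is given by expressing $z_1,\dots,z_i$ as affine functions of the other coordinates.
The pullbacks of these equations have degrees $d_1,\dots,d_i$.
By B\'ezout's theorem and the submultiplicativity of degrees on $\PP^N$, we get $\lambda_i(f)\le d_1\cdots d_i$.
So a non-degenerate map has large topological degree.
This fact is not used below.
\end{remark}

\subsection{Absolute values and heights}
For $z\in K^N$, where $K$ is a field with an absolute value, we write $\|z\|=\max_i|z_i|$ and $z_{>j}=(z_{j+1},\dots,z_N)$.
The norm of an empty tuple is $0$.
The notation $a_n\asymp b_n$ means that $a_n=O(b_n)$ and $b_n=O(a_n)$ as $n\to\infty$.

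\begin{definition}\label{def-pf}
A \textit{product formula field} $K$ is a number field, or the function field of a normal projective variety $T$ of positive dimension over some field.
Its \textit{places} are the usual ones in the first case, and the prime divisors of $T$ in the second.
There are weights $n_v>0$ such that
$$\sum_v n_v\log|a|_v=0\qquad(a\in K^\times).$$
The \textit{height} of $z\in K^N$ is $h(z)=\sum_vn_v\log\max\{1,\|z\|_v\}$.
\end{definition}

We say that a non-degenerate map is \textit{split over $K$} if its coefficients lie in $K$ and all points of $X_1,\dots,X_N$ are $K$-rational.
This can be achieved by a finite extension of any field of definition.

\section{Escaping orbits and formal leaves}\label{sec-leaves}

In this section and the next, $K$ is any field with an absolute value, and $f$ is non-degenerate and split over $K$.
Our goal here is Proposition \ref{prop-follow}.

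By Lemma \ref{lem-basic} and the Nullstellensatz, a power of each coordinate lies in the homogeneous ideal $(F_1,\dots,F_j,z_{j+1},\dots,z_N)$.
Fix homogeneous identities expressing this.
They give a constant $C\ge1$ such that
\begin{equation}\label{eq-null}
\max\left\{\frac{|P_1(z)|}{\|z\|^{d_1}},\dots,\frac{|P_j(z)|}{\|z\|^{d_j}},\frac{\|z_{>j}\|}{\|z\|},\frac1{\|z\|}\right\}\ge\frac1C
\qquad(\|z\|\ge1)
\end{equation}
for all $j$, over every valued extension of $K$.

Call the absolute value \textit{good} if it is non-archimedean and the coefficients of $f$ and of these identities have absolute value at most $1$.
Then we may take $C=1$, and so
\begin{equation}\label{eq-good}
\|z\|>\max\{1,\|z_{>j}\|\}\quad\Longrightarrow\quad\max_{i\le j}|P_i(z)|^{1/d_i}=\|z\|.
\end{equation}
In this situation $\|f(z)\|\ge\|z\|^{d_j}$, and $f(z)$ again satisfies the hypothesis of \eqref{eq-good}.

Near $X_j$, we use the coordinates
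$$s=1/z_j,\qquad y=(z_i/z_j)_{i<j},\qquad u=(z_i/z_j)_{i>j},$$
and we regard $X_j$ as a subset of $K^{j-1}$ by means of $y$.
Each $p_i\coloneqq s^{d_i}P_i$ is a polynomial in $(s,y,u)$, and $p_i(0,y,u)=F_i(y,1,u)$.

\begin{lemma}[{cf.~\cite{DS04}}]\label{lem-escape}
Suppose that the orbit $x_n=f^n(x)$ of $x\in K^N$ is unbounded.
Then there is a unique $j$, called the \textup{type} of $x$, such that $\|x_{n+1}\|\asymp\|x_n\|^{d_j}$.
For $n\gg1$, let $(s_n,y_n,u_n)$ be the coordinates of $x_n$ attached to this $j$, and put $\varepsilon_n=\max\{|s_n|,\|u_n\|\}$.
Then:
\begin{enumerate}
\item $d_j^{-n}\log\|x_n\|$ converges to a positive number;
\item $|s_n|\asymp\|x_n\|^{-1}$, $\varepsilon_{n+1}=O(|s_n|)$, and $\varepsilon_n=O(|s_n|^{1/d_j})$;
\item there are $o_n\in X_j$ with $y_n-o_n\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=1/(2C)$, let $R$ be large, and set
$$U_j=\{z\mid\|z\|\ge R,\ \|z_{>j}\|\le\eta\|z\|\}.$$
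Then $\emptyset=U_0\subseteq U_1\subseteq\cdots\subseteq U_N=\{\|z\|\ge R\}$.
On $U_j$, we have $\|f(z)\|\ge\|z\|^{d_j}/C\ge2\|z\|$ by \eqref{eq-null}, and $\|f(z)_{>j}\|=O(\|z\|^{d_j-1})$.
Hence $f(U_j)\subseteq U_j$.

Let $j$ be the least index such that the orbit meets $U_j$.
For $n\gg1$ we have $x_n\in U_j\setminus U_{j-1}$, so the $j$-th coordinate of $x_n$ has absolute value greater than $\eta\|x_n\|$.
Thus $|s_n|\asymp\|x_n\|^{-1}$, the sequence $y_n$ is bounded, and
$$\|x_n\|^{d_j}/C\le\|x_{n+1}\|\le\eta^{-1}|P_j(x_n)|=O(\|x_n\|^{d_j}).$$
Since $\|x_n\|\to\infty$, this gives (1) by telescoping.
It also gives $\|u_{n+1}\|=O(\|x_n\|^{-1})$, whence (2).

For $i<j$, we have $|p_i(s_n,y_n,u_n)|\le|s_n|^{d_i}\|x_{n+1}\|=O(|s_n|)$.
So $F_i(y_n,1,0)\to0$.
By the Nullstellensatz, every polynomial vanishing on $X_j$ tends to $0$ along $y_n$.
Hence $\prod_{o\in X_j}\|y_n-o\|\to0$, which is (3).
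\end{proof}

We now fix $j$ and write $d=d_j$.
In our coordinates, $f$ sends $(s,y,u)$ to $(s',y',u')$, where
\begin{equation}\label{eq-f}
(s',u')=G(s,y,u)\coloneqq\left(\frac{s^d}{p_j},\Big(\frac{s^{d-d_i}p_i}{p_j}\Big)_{i>j}\right),
\qquad p_i=s^{d_i-d}p_j\,y_i'\quad(i<j).
\end{equation}
All the exponents of $s$ in \eqref{eq-f} are positive.
By Lemma \ref{lem-basic}, at each point $(0,o,0)$ with $o\in X_j$, the function $p_j$ is nonzero and the matrix $(\partial p_i/\partial y_b)_{i,b<j}$ is invertible.

Let $A=K[[s,u]]$, with maximal ideal $\mm$.
Let $\Omega=X_j^{\mathbb{Z}}$, a compact space, and let $\sigma$ be the shift $(\sigma\omega)_n=\omega_{n+1}$.

\begin{lemma}[Formal leaves]\label{lem-leaf}
There is a unique family $Y_\omega\in A^{j-1}$, indexed by $\omega\in\Omega$, such that $Y_\omega(0)=\omega_0$ and, with $g_\omega\coloneqq G(s,Y_\omega,u)$,
\begin{equation}\label{eq-leaf}
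p_i(s,Y_\omega,u)=s^{d_i-d}\,p_j(s,Y_\omega,u)\cdot(Y_{\sigma\omega,i}\circ g_\omega)\qquad(i<j).
\end{equation}
Modulo $\mm^M$, the series $Y_\omega$ and $g_\omega$ depend only on $\omega_0,\dots,\omega_{M-1}$.
\end{lemma}

\begin{proof}
The components of $g_\omega$ lie in $\mm$, so the composition makes sense.
The right side of \eqref{eq-leaf} has a factor $s$, so its class modulo $\mm^{M+1}$ depends only on $Y_\omega$ and $Y_{\sigma\omega}$ modulo $\mm^M$.
By the formal implicit function theorem, this class determines $Y_\omega$ modulo $\mm^{M+1}$.
Successive approximation, starting from $Y_\omega=\omega_0$, proves all the assertions.
\end{proof}

For $\varphi\in A$, let $\varphi^{<M}$ be the sum of its terms of total degree less than $M$.
Let $x$ have type $j$.
We say that a sequence $b_n\in K$ \textit{agrees to order $M$} with a sequence $\varphi_n\in A$ if the polynomials $\varphi_n^{<M}$ range over a finite set and
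$$b_n=\varphi_n^{<M}(s_n,u_n)+O(\varepsilon_n^M).$$
For $M\ge1$, this relation is compatible with sums, products and inverses of units.
Multiplying by $s_n$ and by $s$ respectively raises the order by one.

\begin{proposition}\label{prop-follow}
Extend the sequence $(o_n)$ of Lemma \ref{lem-escape} arbitrarily to an element $o\in\Omega$, and put $\omega(n)=\sigma^no$.
Then the following hold for every $M\ge1$.
\begin{enumerate}
\item $y_n$ agrees to order $M$ with $Y_{\omega(n)}$.
\item If $b_n$ agrees to order $M$ with $\varphi_n$, then $b_{n+1}$ agrees to order $M$ with $\varphi_{n+1}\circ g_{\omega(n)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a given $M$, (1) implies (2).
Indeed, by (1), $(s_{n+1},u_{n+1})=G(s_n,y_n,u_n)$ agrees to order $M$ with $g_{\omega(n)}$, and we have $\varepsilon_{n+1}=O(\varepsilon_n)$.

We prove (1) by induction.
Since $(\partial p_i/\partial y_b)$ is invertible on $X_j$, any sequence $y_n^*$ with $y_n^*-o_n\to0$ satisfies
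\begin{equation}\label{eq-lip}
\|y_n-y_n^*\|=O\Big(\max_{i<j}|p_i(s_n,y_n,u_n)-p_i(s_n,y_n^*,u_n)|\Big).
\end{equation}
For $y_n^*=o_n$, both terms on the right are $O(\varepsilon_n)$.
This is the case $M=1$.

Assume (1), and hence (2), for $M$.
Then $y_{n+1}$ agrees to order $M$ with $Y_{\omega(n+1)}\circ g_{\omega(n)}$.
Comparing \eqref{eq-f} and \eqref{eq-leaf}, we see that $p_i(s_n,y_n,u_n)$ agrees to order $M+1$ with $p_i(s,Y_{\omega(n)},u)$ for $i<j$.
So does $p_i(s_n,y_n^*,u_n)$, where $y_n^*=Y_{\omega(n)}^{<M+1}(s_n,u_n)$.
Now \eqref{eq-lip} gives (1) for $M+1$.
\end{proof}

\section{Zero estimate and lower bound of dimension}\label{sec-zero}

The main result of this section is the following purely local statement.

\begin{theorem}\label{thm-lower}
Let $x\in K^N$ have an unbounded orbit of type $j$.
Then every nonzero $P\in K[z_j,\dots,z_N]$ satisfies $P(f^n(x))\ne0$ for $n\gg1$.
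\end{theorem}

Extending the absolute value, we assume in this section that $K$ is algebraically closed.
We first isolate the algebraic core of the proof.

\begin{lemma}[Zero estimate]\label{lem-zero}
Let $0<a_1<\cdots<a_r<d$ be integers, with $d\ne0$ in $K$.
Give the variables $u_i$ and $S_i$ the weight $a_i$.
Denote by $\ord$ the weighted order on $K[[u_1,\dots,u_r]]$, and by $\deg$ the weighted degree on $K[S_1,\dots,S_r]$.
Let $w\in K[[u]]^r$, and put
$$c=w(0),\qquad B=\Big(\frac{\partial w_i}{\partial u_b}(0)\Big)_{i,b},\qquad v=(a_1c_1,\dots,a_rc_r).$$
Suppose that for each $i$, the leading $i\times i$ minor of $B$ is nonzero, and remains nonzero when its last column is replaced with $(v_1,\dots,v_i)$.
Let $Q\in K[S]$ be nonconstant, with the weights of its monomials all congruent modulo $d$.
Then
$$\ord Q(w(u))<\deg Q.$$
\end{lemma}

\begin{proof}
In characteristic $p$, the hypothesis on $Q$ and the conclusion are unchanged by extracting a $p$-th root.
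So we may assume that some partial derivative of $Q$ is nonzero.

\begin{claim}\label{claim-T}
There are polynomials $T_i=S_i-R_i(S_1,\dots,S_{i-1})$ with $\deg R_i<a_i$ such that $t_i\coloneqq T_i(w(u))$ has order $a_i$, and the coefficient $\beta_i$ of $u_i$ in $t_i$ is nonzero.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-T}]
Suppose that $T_1,\dots,T_{i-1}$ are constructed.
For $b<i$, the initial form of $t_b$ is $\beta_bu_b$ plus a polynomial in $u_1,\dots,u_{b-1}$.
So these initial forms generate $K[u_1,\dots,u_{i-1}]$, and this ring contains every homogeneous polynomial of weight less than $a_i$.
Hence, by successively subtracting from $S_i$ homogeneous polynomials in $T_1,\dots,T_{i-1}$ of weights $0,1,\dots,a_i-1$, we obtain $T_i$ with $\ord t_i\ge a_i$.

The Jacobian matrix of $(T_1,\dots,T_i)$ with respect to $(S_1,\dots,S_i)$ is lower unitriangular.
That of $(t_1,\dots,t_i)$ with respect to $(u_1,\dots,u_i)$ is upper triangular at $0$, for reasons of weight.
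By the chain rule, $\beta_1\cdots\beta_i$ is the leading $i\times i$ minor of $B$.
So $\beta_i\ne0$.
\end{proof}

The ring $K[S]=K[T]$ now has two gradings, in which $S_i$, respectively $T_i$, is homogeneous of weight $a_i$.
They define the same degree function, since $\deg R_i<a_i$.
The initial forms of the $t_i$ are algebraically independent, so $\ord Q(w(u))$ is the least weight occurring in $Q$ for the $T$-grading.
Thus, if the lemma fails, then $Q$ is $T$-homogeneous of weight $m=\deg Q$.

Assume this, and consider the derivations
$$E=\sum_ia_iS_i\frac{\partial}{\partial S_i},\qquad E'=\sum_ia_iT_i\frac{\partial}{\partial T_i},\qquad D=E-E'.$$
We have $DT_i=a_iR_i-ER_i$, which has degree less than $a_i$.
So $D$ strictly lowers the degree.
For either grading, $D$ is therefore a sum of homogeneous derivations with degrees in $\{-1,\dots,-a_r\}$.

Now look at the identity $EQ-mQ=DQ$ in the $S$-grading.
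All weights on the left are congruent to $m$ modulo $d$.
No weight on the right is, because $a_r<d$.
Hence $DQ=0$.
Since $Q$ is $T$-homogeneous, every $T$-homogeneous component of $D$ annihilates $Q$.

Let $D_i$ be the component of degree $-a_i$, and let $L$ be the Jacobian matrix of $T$ with respect to $S$ at $c$.
We have $T(c)=0$, and the $a_i$ are distinct.
So the value of the vector field $D_i$ at $c$ is
$$(DT_i)(c)\frac{\partial}{\partial T_i}=(Lv)_i\frac{\partial}{\partial T_i}.$$
As $L$ is lower unitriangular and $LB$ is upper triangular, the $i$-th modified minor in the statement equals $\beta_1\cdots\beta_{i-1}(Lv)_i$.
Hence $(Lv)_i\ne0$ for all $i$, and $D_1,\dots,D_r$ are linearly independent over $K(S)$.
So all partial derivatives of $Q$ vanish, a contradiction.
\end{proof}

We return to $A=K[[s,u]]$.
Give $s$ the weight $d$ and $u_i$ the weight $a_i\coloneqq d-d_i$, so that $0<a_{j+1}<\cdots<a_N<d$.
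For $0\ne\varphi\in A$, write $\varphi=s^l\psi$ with $s\nmid\psi$, and let $\mu(\varphi)$ be the weighted order of $\psi$.
Then $\mu(\varphi)=0$ exactly when $\varphi$ is a power of $s$ times a unit.

\begin{proposition}\label{prop-drop}
For all $0\ne\varphi\in A$ and $\omega\in\Omega$, we have $\varphi\circ g_\omega\ne0$ and
$$\mu(\varphi\circ g_\omega)\le\max\{\mu(\varphi)-1,0\}.$$
\end{proposition}

\begin{proof}
Since $s\circ g_\omega$ is $s^d$ times a unit, we may assume that $s\nmid\varphi$ and $m\coloneqq\mu(\varphi)>0$.
In particular, $j<N$.
Choose a unit $\tau\in A$ with $\tau^dp_j(s,Y_\omega,u)=1$, and put $W_i=\tau^{d_i}p_i(s,Y_\omega,u)$ for $i>j$.
Then
$$s\circ g_\omega=(s\tau)^d,\qquad u_i\circ g_\omega=(s\tau)^{a_i}W_i.$$
Let $H(s,u)$ be the initial form of $\varphi$, and let $Q(S)=H(1,S)$.
This is a nonzero polynomial whose monomials have weights at most $m$ and congruent to $m$ modulo $d$.
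We have
$$\varphi\circ g_\omega\in(s\tau)^m\big(Q(W)+sA\big).$$
So it suffices to show that $\ord Q(w(u))<m$, where $w=W|_{s=0}$.
This is clear if $Q$ is constant.
Otherwise it follows from Lemma \ref{lem-zero}, once we verify the hypothesis on the minors.

Let $z(u)=\tau\cdot(Y_\omega,1,u)|_{s=0}\in K[[u]]^N$, and let $F=(F_1,\dots,F_N)$.
Setting $s=0$ in \eqref{eq-leaf}, we find
$$F(z(u))=(0,\dots,0,1,w(u)).$$
Let $J$ be the Jacobian matrix of $F$ at $z(0)$, and let $e_1,\dots,e_N$ be the standard basis.
For $b>j$, the vector $\partial z/\partial u_b(0)$ lies in $\tau(0)e_b+\langle e_1,\dots,e_j\rangle$, and $J$ sends it to $(0,\dots,0,\partial w/\partial u_b(0))$.
Moreover, $z(0)\in\langle e_1,\dots,e_j\rangle$, and Euler's formula gives
$$d\cdot F(z(0))-Jz(0)=\big(0,\dots,0,(a_iw_i(0))_{i>j}\big).$$
So for $i>j$, column operations make the matrices defining $\Delta_i$ and $\Delta_i'$ block triangular at $z(0)$.
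The first diagonal block has determinant $\Delta_j$.
The determinants of the second blocks are the two minors of size $i-j$ in Lemma \ref{lem-zero}.
They are nonzero, because $z(0)$ represents the point $\omega_0\in X_j$ and $f$ is non-degenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Let $\varphi=s^{\deg P}P\in K[s,u]$, and let $m=\mu(\varphi)$.
Suppose that $\varphi(s_n,u_n)=0$ for all $n$ in an infinite set $\mathcal{N}$.
Since $\Omega$ is compact, we may assume that $\omega(n)$ converges to some $\omega$ along $\mathcal{N}$.
For $\theta\in\Omega$, put
$$\psi_\theta=\varphi\circ g_{\sigma^{-1}\theta}\circ\cdots\circ g_{\sigma^{-m}\theta}.$$
By Proposition \ref{prop-drop}, $\psi_\omega$ is $s^l$ times a unit for some $l\ge0$.
Let $c\ne0$ be the constant term of this unit, and let $M=dl+1$.

By Lemma \ref{lem-leaf}, $\psi_{\omega(n)}\equiv\psi_\omega\pmod{\mm^M}$ for large $n\in\mathcal{N}$.
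For such $n$, we apply Proposition \ref{prop-follow} (2) $m$ times, and then Lemma \ref{lem-escape} (2), to get
$$\varphi(s_n,u_n)=\psi_\omega^{<M}(s_{n-m},u_{n-m})+O(\varepsilon_{n-m}^M)=s_{n-m}^l\,(c+o(1)).$$
This is nonzero, a contradiction.
\end{proof}

\section{Upper bound of dimension, Proofs of Theorems \ref{thm-dim} and \ref{thm-dml}}\label{sec-upper}

We prove the dimension formula over all product formula fields (Definition \ref{def-pf}).

\begin{proposition}\label{prop-dim}
Let $f$ be non-degenerate and split over a product formula field $K$.
Suppose that the orbit $x_n=f^n(x)$ of $x\in K^N$ is unbounded at some place, and let $j$ be the least of its types at such places.
Then $h(x_n)/d_j^n$ has a positive limit, and the Zariski closure of any infinite subset of $O_f(x)$ has dimension $e\coloneqq N-j+1$.
\end{proposition}

\begin{proof}
Outside a finite set of places, $\|x_n\|\le1$ for all $n$.
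So the first assertion follows from Lemma \ref{lem-escape} (1).
Fix a place $v$ at which $x$ has type $j$, and use the notation of Section \ref{sec-leaves} at $v$.
By Theorem \ref{thm-lower}, every infinite subset of the orbit has dense projection to the last $e$ coordinates.
So its closure has dimension at least $e$.

Suppose that the closure of the orbit has an irreducible component $Z$ with $\dim Z>e$.
By Lemma \ref{lem-escape}, there is a positive integer $B$ such that
\begin{equation}\label{eq-B}
B\,n_v\log\varepsilon_n\le-2h(x_n)\qquad(n\gg1).
\end{equation}
The polynomials of degree at most $m$ restrict to a space of functions on $Z$ of dimension at least $\binom{m+e+1}{e+1}$.
Fix $m$ so large that this exceeds $(Bm)^e\ge\dim_KA/\mm^{Bm}$.

The series $Y_{\omega(n)}$ take finitely many values modulo $\mm^{Bm}$.
So there are a leaf $Y$ and a set $\mathcal{N}$ of indices such that $Y_{\omega(n)}\equiv Y\pmod{\mm^{Bm}}$ for $n\in\mathcal{N}$, and $\{x_n\}_{n\in\mathcal{N}}$ is a dense subset of $Z$.
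By the choice of $m$, there is $P\in K[z]$ of degree at most $m$, not vanishing identically on $Z$, such that $p=s^mP$ satisfies $p(s,Y,u)\in\mm^{Bm}$.
Proposition \ref{prop-follow} (1) gives
$$|P(x_n)|_v=O\big(\|x_n\|_v^m\,\varepsilon_n^{Bm}\big)\qquad(n\in\mathcal{N}).$$
At any other place $w$, we have $|P(x_n)|_w\le C_w\max\{1,\|x_n\|_w\}^m$, with $C_w=1$ for almost all $w$.
If $n\in\mathcal{N}$ is large and $P(x_n)\ne0$, then the product formula and \eqref{eq-B} yield
$$0\le m\,h(x_n)+Bm\,n_v\log\varepsilon_n+O(1)\le-m\,h(x_n)+O(1).$$
Since $h(x_n)\to\infty$, we must have $P(x_n)=0$ for all large $n\in\mathcal{N}$.
So $P$ vanishes on $Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dim}]
Choose a finite extension $K$ of $\Q$ or $\mathbb{F}_p(t)$ over which $f$ is split and $x$ is defined.
By the Northcott property, the orbit is unbounded at some place.
So Proposition \ref{prop-dim} applies.
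\end{proof}

For arbitrary $\kk$, we also need a specialization lemma.

\begin{lemma}\label{lem-spec}
Let $R$ be a finitely generated domain over a number field $k_0$, and let $W\subseteq R$ be a finite-dimensional $k_0$-subspace.
Then some $k_0$-algebra homomorphism $R\to\overline{\Q}$ is injective on $W$.
\end{lemma}

\begin{proof}
Let $k_0[t_1,\dots,t_r]\subseteq R$ be a Noether normalization.
The norm of a nonzero $w\in W$ is a nonzero element of $k_0[t]$, and it is divisible by $w$ in $R$.
These norms span a finite-dimensional $k_0$-space, so their degrees are bounded by some $B$.
Choose algebraic numbers $\theta_1,\dots,\theta_r$ such that $\theta_i$ has degree greater than $B$ over $k_0(\theta_1,\dots,\theta_{i-1})$.
No nonzero element of $k_0[t]$ of degree at most $B$ vanishes at $\theta$.
So any extension of $t\mapsto\theta$ to $R$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dml}]
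Let $V\subseteq\A^N$ be closed, and let $x_n=f^n(x)$.
We may assume that the orbit is infinite, so the $x_n$ are distinct.
Choose a finitely generated field $K\subseteq\kk$ over which $f$ is split and $x$ and $V$ are defined.
Let $k_0$ be the algebraic closure of the prime field in $K$.
As $K$ is infinite, it is a number field or the function field of a normal projective $k_0$-variety $T$ of positive dimension.

Suppose first that the orbit is unbounded at some place.
This is automatic for a number field.
Let $e$ be as in Proposition \ref{prop-dim}, and let $Z_1,\dots,Z_q$ be the components of dimension $e$ of the closure of the orbit.
By that proposition, a closed set of dimension less than $e$ contains only finitely many $x_n$.
Hence for $n\gg1$, the point $x_n$ lies on exactly one component $Z_{i(n)}$, and $x_n\in V$ if and only if $Z_{i(n)}\subseteq V$.
Since $f$ is finite, $f(Z_{i(n)})$ is one of the $Z_i$, so it is $Z_{i(n+1)}$.
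Thus $i(n)$ is eventually periodic, and the theorem holds in this case.

Suppose next that $K=k_0(T)$ and that the orbit is bounded at every place.
Then the coordinates of all the $x_n$ lie in $H^0(T,\mathcal{O}_T(D))$ for one divisor $D$.
The orbit is infinite, so $k_0$ is a number field.
Fix finitely many equations $P$ of $V$.
The values $P(x_n)$ span a finite-dimensional $k_0$-space $W$.
Take a finitely generated $k_0$-algebra $R\subseteq K$ over which $x$ and these equations are defined, and such that $f$ is an $R$-point of the open set of Lemma \ref{lem-open}.
The specialization of Lemma \ref{lem-spec} keeps $f$ non-degenerate and does not change the set $\{n\mid x_n\in V\}$.
So we are reduced to the case of a number field.
\end{proof}

\section{Periodic subvarieties, Proof of Theorem \ref{thm-per}}\label{sec-per}

Let $f$ be non-degenerate over $\kk$.
For an irreducible subvariety $Z\subseteq\A^N$, let $\overline Z$ be its closure in $\PP^N$, let $\partial Z=\overline Z\setminus Z$, and let $\widetilde Z$ be the normalization of $\overline Z$.
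Denote by $b(Z)$ the number of prime divisors of $\widetilde Z$ lying over $\partial Z$.

\begin{proposition}\label{prop-per}
Let $Z$ be irreducible and periodic of dimension $N-j+1$, where $2\le j\le N$.
Then $b(Z)=\deg Z=\deg f(Z)$, and the pullback of the hyperplane at infinity to $\widetilde Z$ is reduced.
Moreover, every component of $\partial Z$ is a linear subspace of dimension $N-j$ contained in $I_{j-1}$.
\end{proposition}

\begin{proof}
Let $\xi\in\A^N(\kk(Z))$ be the generic point of $Z$, and put $\xi_n=f^n(\xi)$.
Consider any absolute value on $\kk(Z)$ which is trivial on $\kk$ and has $\|\xi\|>1$.
It is good, and the orbit of $\xi$ is unbounded by \eqref{eq-good}.
This orbit lies in the cycle of $Z$, which has dimension $N-j+1$.
So its type is at least $j$, by Theorem \ref{thm-lower}.
Therefore no $\xi_n$ satisfies the hypothesis of \eqref{eq-good} with the index $j-1$.
This means that
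\begin{equation}\label{eq-slow}
\|\xi_n\|=\|(\xi_n)_{>j-1}\|,\quad\text{and hence}\quad\|\xi_{n+1}\|\le\|\xi_n\|^{d_j}\qquad(n\ge0).
\end{equation}

Apply \eqref{eq-slow} to the divisors of $\widetilde Z$ at infinity.
We get $|P_i(\xi)|<\|\xi\|^{d_i}$ for $i<j$, so $\partial Z\subseteq I_{j-1}$.
By Lemma \ref{lem-basic}, $I_{j-1}$ does not meet $\{z_j=\cdots=z_N=0\}$.
Hence the projection of $Z$ to the coordinates $z_j,\dots,z_N$ is finite of degree $\deg Z$.

Equip $\kk(z_j,\dots,z_N)$ with the monomial absolute value which is trivial on $\kk$ and has $|z_i|=2^{d_i}$.
Let $\mathcal{W}(Z)$ be the set of its extensions to $\kk(Z)$.

\begin{claim}\label{claim-split}
We have $\#\mathcal{W}(Z)=\deg Z$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-split}]
Fix an element of $\mathcal{W}(Z)$.
Then $\xi$ satisfies the hypothesis of \eqref{eq-good} with the index $j$, and hence so does every $\xi_n$.
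Together with \eqref{eq-slow}, this shows that the coordinates of $\xi_n$ satisfy $|s_n|<1$, $\|u_n\|<1$ and $\|y_n\|\le1$ for all $n\ge0$.
By \eqref{eq-f}, $|p_i(s_n,y_n,u_n)|<1$ for $i<j$.
So $\|y_n-o_n\|<1$ for some $o_n\in X_j$.
Define $\omega(n)$ as in Proposition \ref{prop-follow}.

The leaves have coefficients in $\kk$.
So over the completion of $\kk(Z)$, they converge and are $1$-Lipschitz on the open unit polydisc.
Put $\rho_n=\|y_n-Y_{\omega(n)}(s_n,u_n)\|<1$.
Evaluate \eqref{eq-leaf} at $(s_n,u_n)$ and subtract it from the second formula of \eqref{eq-f}.
The difference of the left sides has norm $\rho_n$, because $(\partial p_i/\partial y_b)$ is invertible on $X_j$.
The difference of the right sides has norm at most $|s_n|\max\{\rho_n,\rho_{n+1}\}$.
Thus $\rho_n\le|s_n|\rho_{n+1}$ for all $n$, and so $\rho_0=0$.

It follows that $\kk(z_j,\dots,z_N)$ is dense in $\kk(Z)$.
So every element of $\mathcal{W}(Z)$ has ramification index and residue degree $1$.
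The monomial valuation is divisorial, so its valuation ring has finite integral closure in $\kk(Z)$.
The claim now follows from the degree formula for extensions of a discrete valuation.
\end{proof}

\begin{claim}\label{claim-inj}
We have $\#\mathcal{W}(f(Z))\le b(Z)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-inj}]
Extend an element of $\mathcal{W}(f(Z))$ to $\kk(Z)$ along $f^*$.
Then $|P_i(\xi)|=2^{d_i}$ for $i\ge j$.
By \eqref{eq-slow} for $f(Z)$, we also have $|P_i(\xi)|\le2^{d_j}$ for $i<j$.
So $\|\xi\|>1$, and \eqref{eq-good} with the index $N$ gives $\|\xi\|=2$.

Hence the center of this valuation on $\overline Z$ lies in $\partial Z$, and $F_j$ does not vanish there.
For $i>j$, the residue of $P_i(\xi)^{d_j}/P_j(\xi)^{d_i}$ is the value of $F_i^{d_j}/F_j^{d_i}$ at the center.
These $N-j$ residues are algebraically independent over $\kk$, by the definition of a monomial absolute value.
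So the center has dimension $N-j$, and the valuation is that of a prime divisor of $\widetilde Z$ at infinity.
This divisor, with the normalization $\|\xi\|=2$, determines the given element of $\mathcal{W}(f(Z))$.
\end{proof}

Write the pullback $H$ of the hyperplane at infinity to $\widetilde Z$ as $\sum m_EE$.
The two claims give
$$\deg f(Z)\le b(Z)\le\sum_Em_E\,(H^{N-j}\cdot E)=\deg Z.$$
The same holds for each member of the cycle of $Z$, so these are equalities.
Thus $m_E=1$ and $H^{N-j}\cdot E=1$ for every $E$.
In particular, the image of $E$ in $\PP^N$ is linear.
\end{proof}

Linear components of $I_{j-1}$ are easy to avoid when $j<N$.
For curves, we vary the constant terms of $f$.

\begin{lemma}\label{lem-curve}
The non-degenerate maps having a periodic curve are not Zariski dense in $\mathcal{P}$.
\end{lemma}

\begin{proof}
Normalize the points of $X_N=I_{N-1}$ by $z_N=1$.
Let $F_i^-$ be the homogeneous part of degree $d_i-1$ of $P_i$.
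For $o,\tilde o\in X_N$, there is a unique $c\in\kk^N$ with $c_N=0$ and
\begin{equation}\label{eq-asym}
\sum_b\frac{\partial F_i}{\partial z_b}(o)\,c_b+F_i^-(o)=
\begin{cases}F_N(o)\,\tilde o_i&\text{if }d_i=d_N+1,\\0&\text{if }d_i>d_N+1,\end{cases}
\qquad(i<N),
\end{equation}
because $\Delta_{N-1}(o)\ne0$.
Let $\mathcal{L}(f)$ be the finite set of lines $c+\kk o$ obtained in this way.
It does not depend on the constant terms of $f$.

Let $Z$ be a periodic curve.
By Proposition \ref{prop-per}, at each point of $\widetilde Z$ at infinity, $t=z_N$ has a simple pole and $z=ot+c+O(t^{-1})$ with $o\in X_N$ and $c_N=0$.
We call $c+\kk o$ an \textit{asymptote} of $Z$.
Since $f(Z)$ is periodic too, $f(z)=F_N(o)\,\tilde o\,t^{d_N}+O(t^{d_N-1})$ for some $\tilde o\in X_N$.
Comparing the coefficients of $t^{d_i-1}$ in the $i$-th coordinate gives \eqref{eq-asym}.
So all asymptotes of periodic curves belong to $\mathcal{L}(f)$.

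The map from $\widetilde Z$ to the normalization of $\overline{f(Z)}$ is surjective on the points at infinity.
It is therefore bijective on them, as $b(Z)=b(f(Z))$.
Its ramification index at each of these points is $d_N$.
Hence the return map of $\widetilde Z$ is totally ramified at infinity, and its degree $q>1$ is a power of $d_N$.
In particular it is separable.
If $\widetilde Z$ has genus $g$, the Riemann-Hurwitz formula gives $(q-1)(2g-2+b(Z))\le0$.
So $g=0$ and $\deg Z=b(Z)\le2$.

If $\deg Z=1$, then:
\begin{itemize}
\item[(i)] $f$ maps a line of $\mathcal{L}(f)$ into a line of $\mathcal{L}(f)$.
\end{itemize}
If $\deg Z=2$, then $Z$ is parametrized by $t\mapsto ot+c+o't^{-1}$ with $o,o'$ linearly independent, and its two asymptotes meet at $c$.
The same is true for $f(Z)$.
In these parameters, $f$ is a finite self-map of $\mathbb{G}_m$, so it is a monomial.
Hence:
\begin{itemize}
\item[(ii)] there are two distinct lines of $\mathcal{L}(f)$ through a point $c$, with direction vectors $o$ and $o'$, such that the constant term of the Laurent polynomial $f(ot+c+o't^{-1})$ lies on two distinct lines of $\mathcal{L}(f)$.
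\end{itemize}

The non-degenerate maps satisfying (i) or (ii) form a constructible set $\mathcal{B}$.
Fix a non-degenerate $f$, and consider the maps $f+a$ with $a\in\kk^N$, for which $\mathcal{L}(f+a)=\mathcal{L}(f)$.
Condition (i) confines $a$ to finitely many lines.
The constant term in (ii) is unchanged under $(o,o')\mapsto(\lambda o,\lambda^{-1}o')$.
So (ii) confines $a$ to a set of dimension at most one.
Since $N\ge2$, the set $\mathcal{B}$ contains no nonempty open subset of $\mathcal{P}$, and hence it is not dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-per}]
By Lemmas \ref{lem-open} and \ref{lem-curve} and Bertini's theorem, there is a dense open set $\mathcal{U}$ of non-degenerate maps which have no periodic curve, and for which $I_1,\dots,I_{N-2}$ are smooth complete intersections.
For $2\le j\le N-1$, the variety $I_{j-1}$ has dimension $N-j>0$.
So it is irreducible of degree $d_1\cdots d_{j-1}>1$.
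By Proposition \ref{prop-per}, there is no periodic subvariety of dimension $N-j+1$.
\end{proof}

\section{Proof of Main Theorem}\label{sec-main}

\begin{proof}[Proof of Main Theorem]
Let $\mathcal{U}$ be as in Theorem \ref{thm-per}, and let $f\in\mathcal{U}(\kk)$.
By Lemma \ref{lem-basic}, $\delta_f=d_1$.

(1) Suppose that a closed set $V$ contains infinitely many points of $O_f(x)$.
By Theorem \ref{thm-dml}, it contains an infinite orbit of some iterate $f^\ell$.
Since $f^\ell$ is finite, it maps each component of maximal dimension of the closure of this orbit onto such a component.
So one of these components is periodic.
It has positive dimension, so it is $\A^N$ by Theorem \ref{thm-per}.
Hence $V=\A^N$.

(2) If $x$ is preperiodic, then $\hat h_f(x)=0$.
Otherwise, (1) forces $j=1$ in Theorem \ref{thm-dim}.
So $\hat h_f(x)$ exists and is positive, and $\alpha_f(x)=\delta_f$.

Finally, let $K$ be a finite extension of $\Q$ or $\mathbb{F}_p(t)$ over which $f$ is split.
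Apply \eqref{eq-null} with $j=N$ at a place $v$ of $K$.
It gives $R_v\ge1$ such that every preperiodic point has norm at most $R_v$, for every extension of $v$ to $\kk$.
Almost all places are good, and for these we may take $R_v=1$ by \eqref{eq-good}.
So the preperiodic points have bounded height.
\end{proof}

\begin{remark}\label{rmk-top}
For KSC alone, the largest degree may be repeated.
Let $d_1=\cdots=d_r>d_{r+1}>\cdots>d_N\ge2$.
Assume that $F_r$ has no zero on $X_r$, and that $\Delta_j'$ has no zero on $X_j$ for $j>r$.
These are dense open conditions, as in Lemma \ref{lem-open}.
Then \eqref{eq-null} holds for $j\ge r$, and orbits which enter $U_r$ escape at the rate $d_1=\delta_f$.
For the types $j>r$, Section \ref{sec-leaves} and the upper bound in Proposition \ref{prop-dim} apply without change, since they use no other minors.
Hence a Zariski dense orbit must enter $U_r$ at some place, and its arithmetic degree is $\delta_f$.
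\end{remark}

When a smaller degree is repeated, the slowly escaping orbits accumulate on a subvariety of positive dimension at infinity, and our auxiliary polynomial is no longer available.
The first case which we cannot treat is the following.

\begin{question}
Does KSC hold for a general polynomial map of $\A^3$ with $d_1>d_2=d_3\ge2$?
\end{question}

\end{document}
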